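\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Rooted marker decompositions]{A Short Proof of the Rooted Marker Decomposition for Commuting Borel Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the structural tiling theorem of Gao--Hu--Zou, which decomposes the free part of a graph generated by $n$ commuting Borel functions into rooted regions of side lengths $d$ or $d+1$, given suitable hitting sets. One greedy choice of markers produces a cover by congruent cubes whose parallel faces are already far apart, so no face has to be adjusted. The proof uses a single hitting set and does not need the functions to be countable-to-one. For countable-to-one functions with hitting sets at every scale, the same cubes show that the strong Borel asymptotic dimension is at most $n$, and hyperfiniteness follows.
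\end{abstract}

\maketitle

\section{Introduction}

Many constructions in descriptive combinatorics begin by cutting a Borel graph into bounded pieces of a simple shape. The model is the theorem of Gao--Jackson \cite[Theorem 3.1]{GJ} that the free part of the shift action of $\Z^n$ has a clopen partition into rectangles of side lengths $d$ or $d+1$.

This paper concerns the analogue for maps that need not be invertible. Given Borel functions $f_1,\dots,f_n$ on a standard Borel space $X$, let $G_{f_1,\dots,f_n}$ be the graph joining $x$ to $f_i(x)$ whenever these points differ, and let $E_{f_1,\dots,f_n}$ be its connectedness relation. The Borel combinatorics of these graphs goes back to Kechris--Solecki--Todorcevic \cite{KST}. For one function, Greb\'ik--Higgins \cite{GH} showed that finite Borel asymptotic dimension amounts to the existence of forward-independent hitting sets. Gao--Hu--Zou \cite{GHZ} extended the latter notion to commuting functions and used it to tile the free part $F(X)$. We prove their theorem in the following form. The terminology is recalled in Section~2.

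\begin{theorem}\label{thm:main}
Let $n,d\in\N^+$ and put $r=12n\cdot15^n\,d(d+1)$. Let $f_1,\dots,f_n$ be commuting Borel functions on a standard Borel space $X$. Suppose that $G_{f_1,\dots,f_n}\upharpoonright F(X)$ has a Borel $r$-forward-independent hitting set with finite syndeticity. Then $E_{f_1,\dots,f_n}\upharpoonright F(X)$ has a smooth Borel subequivalence relation $R_d$ each of whose classes $A$ is a rooted region with $d_i(A)=d$ or $d_i(A)=d+1$ for every $1\le i\le n$.
\end{theorem}

This contains \cite[Theorem 1.1]{GHZ}, where the functions are countable-to-one and hitting sets with syndeticity $Cr$ are assumed for all $r$. (The case $n=0$ is trivial.)

The usual route to such a tiling comes from \cite{GJ}; see \cite{GJKS} for a review and \cite[Lemma 3.2]{WangHom} for a concise recent version. One chooses markers and surrounds them with large boxes. One then colors the markers and, one color at a time, positions the faces of the boxes so that nearby parallel faces are far apart. Finally one cuts along the faces and subdivides. In \cite{GHZ} this is carried out among the branching preimages of the functions, with $2n$ rounds of face adjustments followed by two sequences of refinements. For bounded-to-one functions one could instead combine the construction for $\Z^n$ with the transfer theorem of Shinko--Weilacher--Yu \cite[Theorem 1.7]{SWY}, but this still relies on the face adjustments in $\Z^n$.

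Our proof removes the middle step. We fix a cube of side $L$ in advance, and forbid two markers from being either very close or in a relative position that would bring two parallel faces of their cubes close. A count along a diagonal shows that a maximal set of markers obeying this rule is still dense enough for its cubes to cover (Lemma~\ref{lem:cover}). The tile of a point $x$ is then given by an explicit rule in terms of the markers in the forward orbit of $x$. That orbit is a copy of $\N^n$, so the branching of preimages plays no role. The proof of Theorem~\ref{thm:main} quotes no other result.

Lemma~\ref{lem:cover} is the step for which we know no precedent; the other ideas are borrowed. Running a greedy algorithm for $\Z^n$ far ahead in the forward orbit is an idea of \cite{SWY}. Our Lemma~\ref{lem:greedy} is a version, for an arbitrary set of forbidden differences, of the marker lemma \cite[Lemma 3.2]{WangComm}, which is credited there to Naryshkin, Shinko, Weilacher and Yu. Schneider \cite{Sch} uses a related greedy argument to improve the syndeticity of marker sets for shift actions. The cutting and subdividing follow \cite{GJ}, and letting the first cube containing a point decide its tile is as in \cite[Lemma 3.2]{WangHom}.

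The same cubes give the second theorem of \cite{GHZ}.

\begin{theorem}\label{thm:asdim}
Let $f_1,\dots,f_n$ be countable-to-one commuting Borel functions on a standard Borel space $X$. Suppose that for each $r\in\N^+$ the graph $G_{f_1,\dots,f_n}\upharpoonright F(X)$ has a Borel $r$-forward-independent hitting set with finite syndeticity. Then this graph has strong Borel asymptotic dimension at most $n$, and $E_{f_1,\dots,f_n}\upharpoonright F(X)$ is hyperfinite.
\end{theorem}

The bound obtained in \cite{GHZ} is $2^n-1$. For bounded-to-one functions the bound $n$ is already in \cite{SWY}.

\medskip
\noindent\textbf{Organization.}
Section~2 fixes the notation. Section~3 contains the greedy construction of markers, and Section~4 proves Theorem~\ref{thm:main}. Section~5 proves Theorem~\ref{thm:asdim} and checks the hypotheses of both theorems for bounded-to-one functions.

\section{Preliminaries}

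Throughout, $n\ge1$ and $f_1,\dots,f_n$ are commuting Borel functions on a standard Borel space $X$. As in \cite{GHZ}, we call a Borel equivalence relation \emph{smooth} if it has a Borel selector.

\subsection{The free part and hitting sets}
All intervals are intervals of integers. We write $\|v\|=\max_i|v_i|$ for $v\in\Z^n$ and $\bar t=(t,\dots,t)$ for $t\in\Z$. The standard basis is $e_1,\dots,e_n$, and inequalities between vectors are coordinatewise. For $\alpha\in\N^n$ put $|\alpha|=\sum_i\alpha_i$ and $f^\alpha=f_1^{\alpha_1}\cdots f_n^{\alpha_n}$.

The \emph{free part} $F(X)$ is the Borel set of those $x$ for which $\alpha\mapsto f^\alpha(x)$ is injective. By commutativity, $x\in F(X)$ if and only if $f_i(x)\in F(X)$. From now on we regard each $f_i$ as a function on $F(X)$. The \emph{trace} of a set $A\subseteq F(X)$ at $x\in F(X)$ is
\[
A[x]=\{\alpha\in\N^n: f^\alpha(x)\in A\}.
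\]
For $\gamma\in\N^n$ we have
\begin{equation}\label{eq:trace}
\bigl((f^\gamma)^{-1}(A)\bigr)[x]=A[f^\gamma(x)]=(A[x]-\gamma)\cap\N^n .
\end{equation}

\begin{definition}
A set $H\subseteq F(X)$ is \emph{hitting with syndeticity $K$} if every trace $H[x]$ contains some $\alpha$ with $|\alpha|\le K$. It is \emph{$r$-forward-independent} if $f^\alpha(x)\ne f^\beta(y)$ for all distinct $x,y\in H$ and all $\alpha,\beta\in[0,r]^n$ with disjoint supports.
\end{definition}

\subsection{Rooted regions}
For $z\in F(X)$ and $a\in\N^n$ let
\[
A(z,a)=\{y\in F(X): f^\alpha(y)=z\text{ for some }0\le\alpha\le a\}.
\]
We restate the definitions of \cite[Section 4]{GHZ} in this notation.

\begin{definition}
For a nonempty set $A\subseteq F(X)$ put
\[
\diam_{f_i}(A)=\sup\{k\in\N: f_i^k(A)\cap A\neq\varnothing\},\qquad
F_i^+(A)=\{y\in A: f_i(y)\notin A\}.
\]
The set $A$ is a \emph{rooted region} with \emph{root} $z$ if $A=A(z,\delta)$, where $\delta_i=\diam_{f_i}(A)$. The notation $d_i(A)=m$ means that $\diam_{f_i}(A)\le m$ and $(f_i^k)^{-1}(F_i^+(A))\subseteq A$ for $0\le k\le m$.
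\end{definition}

\begin{lemma}\label{lem:region}
The set $A=A(z,a)$ is a rooted region with unique root $z$, and $d_i(A)=a_i$ for all $i$.
\end{lemma}

\begin{proof}
By freeness, each $y\in A$ has a unique exponent $\alpha(y)$ with $f^{\alpha(y)}(y)=z$, and $f_i^k(y)\in A$ exactly when $k\le\alpha_i(y)$. Hence $\delta_i=\diam_{f_i}(A)=\max_{y\in A}\alpha_i(y)\le a_i$, which gives $A=A(z,\delta)$. Also $F_i^+(A)=\{y\in A:\alpha_i(y)=0\}$, so the root is determined as the only point of $\bigcap_iF_i^+(A)$. Finally, if $f_i^k(w)=y\in F_i^+(A)$ and $k\le a_i$, then the exponent $\alpha(y)+ke_i\le a$ witnesses $w\in A$.
\end{proof}

\section{Separated Hitting Sets}

In this section we choose markers that avoid a prescribed set of differences. Let $S\subseteq\Z^n$ satisfy $0\in S=-S$. Call $A\subseteq F(X)$ \emph{$S$-separated} if $\alpha-\beta\notin S$ whenever $\alpha,\beta$ are distinct elements of one trace $A[x]$. This property passes to subsets and, by \eqref{eq:trace}, to preimages under any $f^\gamma$. We use the hitting set of Theorem~\ref{thm:main} only through the condition
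\[
F(X)\text{ is a union of finitely many Borel $[-r,r]^n$-separated sets.}\tag*{$(*_r)$}
\]

\begin{lemma}\label{lem:star}
If there is a Borel $r$-forward-independent hitting set $H$ with syndeticity $K<\infty$, then $(*_r)$ holds.
\end{lemma}

\begin{proof}
Suppose $\alpha,\beta\in H[x]$ and $0<\|\alpha-\beta\|\le r$, and let $\mu$ be the coordinatewise maximum of $\alpha$ and $\beta$. The distinct points $f^\alpha(x),f^\beta(x)\in H$ are sent to $f^\mu(x)$ by $f^{\mu-\alpha}$ and $f^{\mu-\beta}$, respectively. These exponents lie in $[0,r]^n$ and have disjoint supports, a contradiction. So $H$ is $[-r,r]^n$-separated. Hence so are the sets $(f^\gamma)^{-1}(H)$ with $|\gamma|\le K$, and they cover $F(X)$.
\end{proof}

The next lemma takes the place of a maximal $S$-separated set.

\begin{lemma}\label{lem:greedy}
Assume $(*_r)$, and let $0\in S=-S\subseteq[-r,r]^n$. Then there is a Borel $S$-separated set $M$ such that $M[x]$ meets $u+S$ for every $x\in F(X)$ and every $u\ge\bar r$.
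\end{lemma}

\begin{proof}
Cover $F(X)$ by Borel $S$-separated sets $H_0,\dots,H_{m-1}$. Put $g=f^{\bar r}$ and
\[
N(A)=\bigcup_{s\in S}(f^{\bar r+s})^{-1}(A).
\]
The operation $N$ is monotone and commutes with $g^{-1}$, and $N(A)\supseteq g^{-1}(A)$. Define Borel sets
\[
M_0=\varnothing,\qquad U_k=g^{-k}(H_k)\setminus N(M_k),\qquad M_{k+1}=g^{-1}(M_k)\cup U_k\qquad(k<m).
\]

Suppose $M_k$ is $S$-separated. Both $g^{-1}(M_k)$ and $U_k$ are then $S$-separated. If $f^\alpha(x)\in g^{-1}(M_k)$ and $s=\alpha-\beta\in S$, then $f^{\bar r+s}(f^\beta(x))=g(f^\alpha(x))\in M_k$, so $f^\beta(x)\notin U_k$. As $S=-S$, it follows that $M_{k+1}$ is $S$-separated. Moreover,
\[
N(M_{k+1})\supseteq g^{-1}\bigl(N(M_k)\cup U_k\bigr)=g^{-1}\bigl(N(M_k)\cup g^{-k}(H_k)\bigr),
\]
so $N(M_k)\supseteq g^{-k}(\bigcup_{j<k}H_j)$ by induction. Thus $M=M_m$ is $S$-separated and $N(M)=F(X)$. In particular $f^{u-\bar r}(x)\in N(M)$, which says that $M[x]$ meets $u+S$.
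\end{proof}

\section{The Structural Theorem}

In this section we first obtain the cover by cubes and then read the tiling off from it. Given $D\in\N^+$, set
\[
\ell=2nD\cdot15^n,\qquad L=3\ell .
\]
To each $p\in\Z^n$ we attach the cube
\[
Q_p=p-[2L,3L)^n=\prod_{i=1}^n\,(p_i-3L,\,p_i-2L].
\]
It lies well behind $p$, so that all the markers relevant to a point will lie ahead of that point. Both endpoints of the $i$-th factor are congruent to $p_i$ modulo $L$, which explains the next definition.

\subsection{Face-separated cubes}
Call $P\subseteq\Z^n$ \emph{face-separated} if
\[
\dist(p_i-q_i,L\Z)\ge D\quad\text{for all $i$ and all distinct $p,q\in P$ with $\|p-q\|\le2L$.}
\]

\begin{lemma}\label{lem:cover}
Assume $(*_{2L})$. Then there is a Borel set $M\subseteq F(X)$ such that every trace $M[x]$ is face-separated and meets $[2L,3L)^n$.
\end{lemma}

\begin{proof}
Let $M$ be given by Lemma~\ref{lem:greedy} for $r=2L$ and
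\[
S=[-\ell,\ell]^n\cup\bigl\{v\in[-2L,2L]^n:\dist(v_i,L\Z)<D\text{ for some }i\bigr\}.
\]
Then each $M[x]$ is face-separated, and its points are more than $\ell$ apart.

Suppose that $M[x]$ misses $[2L,3L)^n$. For each of the $\ell$ integers $t\in[2L+\ell,2L+2\ell)$ there is a point $q\in M[x]\cap(\bar t+S)$. This point lies in $[0,5L)^n$. It does not lie in $\bar t+[-\ell,\ell]^n$, which is contained in $[2L,3L)^n$. Hence $\dist(q_i-t,L\Z)<D$ for some $i$.

Now $[0,5L)^n$ is a union of $15^n$ translates of $[0,\ell)^n$, each containing at most one point of $M[x]$. So there are at most $15^n n$ possible pairs $(q,i)$. The values of $t$ are distinct modulo $L$, so each pair serves at most $2D-1$ of them. Therefore $\ell\le15^n n(2D-1)<\ell$, a contradiction.
\end{proof}

\subsection{Rectangular tiles}
For the rest of this section let $D=d(d+1)$. Every integer $m\ge D$ is a sum of terms equal to $d+1$ or $d+2$. Indeed, if $m=j(d+1)+k$ with $0\le k\le d$, then $j\ge d\ge k$ and $m=(j-k)(d+1)+k(d+2)$. Fix one such ordered sum for each $m\ge D$.

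Let $P\subseteq\Z^n$ be face-separated and let $p\in P$. For each $i$, distinct elements of
\[
\bigcup\{q_i+L\Z: q\in P,\ \|q-p\|<L\}
\]
differ by at least $D$, since $P$ is face-separated and $L\ge D$. For consecutive elements $c<c'$ of this set, split $(c,c']$ into intervals of $d+1$ or $d+2$ points according to the sum fixed for $c'-c$. This gives one partition of $\Z$ for each $i$. Their product is a partition of $\Z^n$ into rectangles, which we call the \emph{$p$-cells}. If $q\in P$ and $Q_q$ meets $Q_p$, then $\|q-p\|<L$. Consequently,
\begin{equation}\label{eq:cells}
\text{every cube $Q_q$ with $q\in P$ that meets $Q_p$ is a union of $p$-cells.}
\end{equation}

For $u\in\bigcup_{p\in P}Q_p$, let $\lambda_P(u)$ be the lexicographically least of the finitely many $p\in P$ with $u\in Q_p$. Let $T_P(u)$ be the $\lambda_P(u)$-cell containing $u$.

\begin{lemma}\label{lem:tiles}
Let $P$ be face-separated and let $u\in\bigcup_{p\in P}Q_p$.
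\begin{enumerate}
\item[(i)] If $v\in T_P(u)$, then $T_P(v)$ is defined and equals $T_P(u)$.
\item[(ii)] The rectangle $T_P(u)-u$ depends only on the set $(P-u)\cap[0,4L)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=\lambda_P(u)$. By \eqref{eq:cells}, the cell $T_P(u)$ lies in $Q_p$, and each $Q_q$ with $q\in P$ either contains it or misses it. So any $v\in T_P(u)$ lies in the same cubes as $u$. Hence $\lambda_P(v)=p$, which proves (i).

For (ii), note that the construction commutes with translations. The vector $p-u$ is the least element of $(P-u)\cap[2L,3L)^n$. The $p$-cells depend only on the points $q\in P$ with $\|q-p\|<L$, and these satisfy $q-u\in[0,4L)^n$.
\end{proof}

\subsection{Rooted marker regions}
It remains to send each point to the forward corner of its tile.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number $r$ in the theorem is $2L$. By Lemma~\ref{lem:star} we may take $M$ as in Lemma~\ref{lem:cover}. For $x\in F(X)$ the trace $M[x]$ meets $[2L,3L)^n$, so $T(x)=T_{M[x]}(0)$ is defined. Write
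\[
T(x)=b(x)-\prod_{i=1}^n[0,a_i(x)],\qquad\text{where } a(x)\in\{d,d+1\}^n\text{ and } 0\le b(x)\le a(x).
\]
By Lemma~\ref{lem:tiles}(ii), $a(x)$ and $b(x)$ depend only on $M[x]\cap[0,4L)^n$. Hence the map
\[
\pi(x)=f^{b(x)}(x)
\]
is Borel. Let $R_d=\{(x,y):\pi(x)=\pi(y)\}$, a Borel subequivalence relation of $E_{f_1,\dots,f_n}\upharpoonright F(X)$.

Let $\gamma\in\N^n$. By \eqref{eq:trace} and Lemma~\ref{lem:tiles}(ii), $T_{M[x]}(\gamma)$ is defined and equals $\gamma+T(f^\gamma(x))$. By Lemma~\ref{lem:tiles}(i), this tile coincides with $T_{M[x]}(0)$ as soon as the two meet. Therefore
\begin{equation}\label{eq:coherent}
\gamma\in T(x)\ \text{ or }\ {-\gamma}\in T(f^\gamma(x))\quad\Longrightarrow\quad T(x)=\gamma+T(f^\gamma(x)).
\end{equation}

Let $z$ be in the range of $\pi$. If $\pi(x)=z$, then \eqref{eq:coherent} with $\gamma=b(x)$ gives $b(z)=0$ and $a(z)=a(x)\ge b(x)$. Thus $\pi(z)=z$ and $x\in A(z,a(z))$. Conversely, suppose $f^\gamma(x)=z$ with $0\le\gamma\le a(z)$. Since $b(z)=0$, we have $-\gamma\in T(z)$. So \eqref{eq:coherent} gives $b(x)=\gamma$, and $\pi(x)=z$.

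We have shown that $\pi$ is a Borel selector for $R_d$ and that the class of $z$ is exactly $A(z,a(z))$. By Lemma~\ref{lem:region}, this is a rooted region whose $i$-th side length is $a_i(z)\in\{d,d+1\}$.
\end{proof}

\section{Applications}

Let $\rho$ be the graph metric of $G_{f_1,\dots,f_n}\upharpoonright F(X)$, and let $B_\rho(x,s)$ be the closed ball of radius $s$ about $x$.

\subsection{Borel asymptotic dimension and hyperfiniteness}
The graph has \emph{strong Borel asymptotic dimension at most $n$} if for every $s\in\N^+$ there is a smooth Borel equivalence relation on $F(X)$, with classes of uniformly bounded $\rho$-diameter, such that each ball $B_\rho(x,s)$ meets at most $n+1$ classes. This is the variant used in \cite{GHZ} of the notion introduced in \cite{CJMST}. We need three standard facts.
\begin{enumerate}
\item[(a)] If $h$ is a countable-to-one Borel map between standard Borel spaces, then the relation $\ker h=\{(x,y):h(x)=h(y)\}$ has a Borel selector. This follows from the Luzin--Novikov theorem \cite[Theorem 18.10]{Kec}.
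\item[(b)] The union of an increasing sequence of smooth countable Borel equivalence relations is hyperfinite \cite[Theorem 5.1]{DJK}.
\item[(c)] If $E'\subseteq E$ are countable Borel equivalence relations, $E'$ is hyperfinite, and each $E$-class contains finitely many $E'$-classes, then $E$ is hyperfinite \cite[Proposition 1.3(vii)]{JKL}.
\end{enumerate}
As in \cite[Section 3]{WangComm}, we send each point to the first marker in a window ahead of it. The last paragraph of the proof is the argument of \cite[Theorem 7.1]{CJMST}, as adapted in \cite{GHZ} following a suggestion of Shinko and Weilacher.

\begin{proof}[Proof of Theorem~\ref{thm:asdim}]
Fix $s\in\N^+$. By Lemma~\ref{lem:star}, we may take $L$ and $M$ as in Lemma~\ref{lem:cover} for $D=2s$. With $\lambda_P$ defined as above, put
\[
\varphi_s(x)=f^{\lambda_{M[x]}(0)}(x).
\]
This Borel map moves points by at most $3nL$. It is countable-to-one because the components of the graph are countable. So $\ker\varphi_s$ is smooth by (a), and its classes have diameter at most $6nL$. We show that $\varphi_s$ takes at most $n+1$ values on each ball $B_\rho(x,s)$.

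Put $P=M[x]$ and $W=[-s,s]^n$, and let $\rho(x,y)\le s$. Induction along a path gives $f^\alpha(x)=f^\beta(y)$ for some $\alpha,\beta\in\N^n$ with $|\alpha|+|\beta|\le s$. Let $u=\alpha-\beta\in W$. Every $\gamma\in[2L,3L)^n$ satisfies $\gamma\ge\beta$, so $f^\gamma(y)=f^{\gamma+u}(x)$. Hence $\varphi_s(y)=f^{\lambda_P(u)}(x)$, and it suffices to count the values of $\lambda_P$ on $W$.

Say that $q\in P$ \emph{cuts} $W$ if $Q_q$ meets $W$ without containing it. In that case $q_i+L\Z$ meets $[-s,s)$ for some $i$. Two distinct points that cut $W$ are within $L+2s\le2L$ of each other, so by face-separation they cannot share such an index $i$. Thus at most $n$ points cut $W$. A value of $\lambda_P$ on $W$ that does not cut $W$ must be the least $q\in P$ with $W\subseteq Q_q$. This leaves at most $n+1$ values and proves the dimension bound.

For hyperfiniteness, let $h_0$ be the identity and let $h_{k+1}=\varphi_{s_k}\circ h_k$, where $s_k\in\N^+$ is at least $k+\sup_x\rho(x,h_k(x))$. The relations $\ker h_k$ increase, and their union $E'$ is a hyperfinite subrelation of $E_{f_1,\dots,f_n}\upharpoonright F(X)$ by (a) and (b). Any $n+2$ points of one component lie in some ball $B_\rho(x,k)$, which $h_k$ maps into $B_\rho(x,s_k)$. So two of them have the same image under $h_{k+1}$. Each component therefore contains at most $n+1$ classes of $E'$, and (c) applies.
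\end{proof}

\subsection{Bounded-to-one functions}
Lemma~\ref{lem:greedy} also yields \cite[Theorem 1.3]{GHZ}, so the hypotheses of Theorems~\ref{thm:main} and~\ref{thm:asdim} always hold for bounded-to-one functions. The following statement is essentially \cite[Lemma 3.2]{WangComm}.

\begin{proposition}
If $f_1,\dots,f_n$ are bounded-to-one, then for each $r\in\N^+$ there is a Borel $r$-forward-independent hitting set with syndeticity $2nr$.
\end{proposition}

\begin{proof}
The Borel graph $\{(x,y):0<\rho(x,y)\le nr\}$ has bounded degree, so it has a proper Borel coloring with finitely many colors \cite[Proposition 4.6]{KST}. The color classes witness $(*_r)$. Take $M$ from Lemma~\ref{lem:greedy} with $S=[-r,r]^n$, and let $H=(f^{\bar r})^{-1}(M)$. By \eqref{eq:trace}, every trace of $H$ meets $[0,2r]^n$, so $H$ has syndeticity $2nr$.

Suppose $f^\alpha(x)=f^\beta(y)$, where $x,y\in H$ and $\alpha,\beta\in[0,r]^n$ have disjoint supports. Then $f^{\bar r+\alpha-\beta}(x)=f^{\bar r}(y)\in M$, so both $\bar r$ and $\bar r+\alpha-\beta$ belong to $M[x]$. Since $M$ is $S$-separated, $\alpha=\beta$. Hence $\alpha=\beta=0$ and $x=y$.
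\end{proof}

\end{document}
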